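# Anomalous Dimensions to All Loop Orders: Operator Mixing, Mass Effects and Helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the on-shell treatment of operator mixing with masses from two loops to all loop orders, and constrain its outcome at every order. We give a master formula for any number of operator insertions, with the complete dependence on fermion masses and relevant scalar couplings. We then prove that, in a suitable scheme and operator basis, no term of the renormalization group equations changes the net helicity of the gauge bosons by more than the number of gauge couplings it contains. Beyond the first loop order allowed by operator length, such a rule was known only at two loops, for one insertion in a massless theory, and under an unproven factorization assumption. Applications include three-loop zeros at dimension eight and a relation, valid through three loops, between the CP-odd and CP-even three-gluon operators induced by an axion-like particle.

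---

**Introduction** Heavy physics beyond the Standard Model appears at low energies through the higher-dimensional operators of an Effective Field Theory (EFT). Their coefficients are generated at a scale $\Lambda$ and measured far below it, so that anomalous dimensions enter any comparison with data. These are known at one loop for general gauge theories up to dimension six [1], and at two loops for the EFTs of the Standard Model [2].

On-shell methods obtain anomalous dimensions from unitarity cuts of form factors [3,4]. Bresciani, Levati, Mastrolia and Paradisi [5] extended this approach to mixing between different dimensions. They gave a formula for double insertions up to two loops, and included the leading fermion masses through soft Higgs legs.

The same methods explain many zeros of the anomalous dimensions. Helicity forbids large classes of one-loop entries [6], while operator length delays others to higher loops [7,8]. The helicity rule was recently extended to the first loop order allowed by length, where only tree-level cuts contribute [9,10].

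Beyond that order, rational parts of loop form factors enter, and four-dimensional cuts do not control them. Bresciani and Selimović [9] obtained a two-loop rule in a special scheme by assuming a factorization property in complex collinear limits. They left higher loops and multiple insertions as open problems.

In this Letter we treat any number of loops, insertions and masses. We first write the corresponding master formula, which also supplies terms missing from the two-loop formula of Ref. [5]. Our main result is an all-order helicity rule for its solution. It requires no assumption on complex factorization and covers both open problems.

**The method of form factors** We consider a four-dimensional, anomaly-free gauge theory of scalars, Weyl fermions and vectors, massless for the moment. The gauge group is a product of simple factors and at most one $U(1)$. The marginal couplings are collectively called $\lambda$. The operators $\mathcal O_i$ form an on-shell basis, and their coefficients $c_i$, which include the powers of $1/\Lambda$, obey

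$$
\beta_i\equiv\mu\frac{dc_i}{d\mu}=\sum_{n>0}\frac1{n!}\,\gamma_{i\leftarrow j_1,\dots,j_n}\,c_{j_1}\cdots c_{j_n}. \tag{1}
$$

We write the renormalized form factor of $\mathcal O_j$ as $ZF_j$, where the universal factor $Z$ collects the infrared poles [11] and $F_j$ is finite. Both $Z$ and its anomalous dimension $\Gamma_{\rm IR}$ depend on the couplings only through $\lambda$. With $D=-\mu\,\partial/\partial\mu$ and $\partial_l=\partial/\partial c_l$, the Callan-Symanzik equation reads

$$
DF_j=\gamma_{ij}F_i+\left(\beta_l\partial_l+\beta_\lambda\partial_\lambda-\Gamma_{\rm IR}\right)F_j . \tag{2}
$$

Here $\gamma_{ij}=\partial_j\beta_i$ for basis operators. The sum over $i$ also includes total derivatives, whose coefficients do not affect Eq. (1).

Analyticity and unitarity give, respectively [3],

$$
F_j^*=e^{i\pi D}F_j,\qquad
i\,\mathcal C_j\equiv F_j-F_j^*=\left(Z^{-1}SZ^*-1\right)F_j^*, \tag{3}
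$$

where the regulator is removed last. Thus $\mathcal C_j$ is the infrared-subtracted sum of unitarity cuts. At $L$ loops it contains only amplitudes and form factors with fewer than $L$ loops.

**General operator mixing** Equation (3) states that $i\,\mathcal C_j=(1-e^{i\pi D})F_j$. At each order $F_j$ is a polynomial in $\ln\mu$, so any power series in $D$ terminates. Hence

$$
DF_j=-\frac1\pi\,\mathcal B(i\pi D)\,\mathcal C_j,\qquad \mathcal B(x)=\frac{x}{e^x-1}. \tag{4}
$$

Equivalent forms for single insertions appear in Refs. [4,10,12].

We now insert Eq. (2), differentiate with respect to a list $K=(k_1,\dots,k_n)$ of Wilson coefficients, and set $c=0$. The Leibniz rule yields the master formula

$$
\begin{aligned}
&\sum_{A\sqcup B=K}\left(\gamma_{i\leftarrow j,A}\,\partial_BF_i+\gamma_{l\leftarrow A}\,\partial_l\partial_BF_j\right)\\
&\qquad+\left(\beta_\lambda\partial_\lambda-\Gamma_{\rm IR}\right)\partial_KF_j
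=-\frac1\pi\,\mathcal B(i\pi D)\,\partial_K\mathcal C_j .
\end{aligned}\tag{5}
$$

The sum runs over the splittings of $K$ into two sublists, and $\gamma_{l\leftarrow\emptyset}=0$.

At $L$ loops, the term $A=K$ contains $\gamma^{(L)}_{i\leftarrow j,K}F_i^{(0)}$. Every other tensor $\gamma$ in Eq. (5) has fewer loops or fewer insertions. Since the tree-level form factors are linearly independent, Eq. (5) determines all the tensors recursively.

For $K=(k)$ and $L=2$, the formula of Ref. [5] lacks the terms with $\gamma_{l\leftarrow k}$, $\beta_\lambda$, $\Gamma_{\rm IR}$ and $\partial_kF^{(0)}$. We show below that it fails without them.

**Exact mass effects** Consider now a theory with relevant operators $\mathcal O_a$: fermion and scalar masses, cubic couplings, and tadpoles. We combine the Higgs insertions of Ref. [5] with the dummy-field method [13], introducing a massless singlet scalar $\chi$ and replacing

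$$
\mathcal O_a\;\to\;(\chi/v)^{4-[\mathcal O_a]}\,\mathcal O_a . \tag{6}
$$

The new theory has no relevant couplings, so Eq. (5) applies to it.

A graph with $N$ external and $I$ internal $\chi$ lines scales as $v^{-N-2I}$. At leading order in $1/v$, $\chi$ is therefore a background field and never crosses a cut.

Counterterms are local in $\chi$, and in minimal subtraction they are polynomial in the masses. For $\chi=v$ they reduce, graph by graph, to those of the massive theory. We choose a basis made of the operators $(\chi/v)^N\mathcal O_i$ and of operators containing $\partial\chi$, which vanish for $\chi=v$. Up to the usual freedom of rotating and shifting the fields, the massive tensor $\gamma_{i\leftarrow j_1,\dots,j_n}$ then equals the massless one for $(\chi/v)^N\mathcal O_i$, where, as in Ref. [5],

$$
N=4-[\mathcal O_i]+\sum_{k=1}^n\left([\mathcal O_{j_k}]-4\right). \tag{7}
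$$

This holds at every loop order. Each tensor is a homogeneous polynomial of dimension $N$ in the mass parameters, so there are no further mass corrections.

**Helicity selection rule** We split each field strength as $F_\pm=(F\mp i\tilde F)/2$. With several insertions, the contact term in $\langle F_+F_+\rangle$ obscures the counting of helicities. We remove it with the auxiliary two-form $V=V_++V_-$ known from nonlinear electrodynamics [14]:

$$
\mathcal L=-\tfrac14F^2+\tfrac12(V-F)^2+\mathcal L_{\rm m}+E,\qquad
E=\sum_ic_i\,\mathcal O_i\big|_{F_\pm\to V_\pm}. \tag{8}
$$

Here $\mathcal L_{\rm m}$ contains the covariant kinetic terms of the matter fields. In this Section the $\mathcal O_i$ include the Yukawa and quartic interactions.

Eliminating $V$ gives $-\frac14F^2+\mathcal L_{\rm m}+E(F)-\frac12(\delta E/\delta F)^2+\dots$. Equation (8) thus only reparametrizes the Wilson coefficients, and it changes nothing for single insertions.

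For each gauge factor $\alpha$, with coupling $g_\alpha$, let $h_\alpha(\mathcal O)$ be the number of its $V_+$ fields in $\mathcal O$ minus the number of its $V_-$ fields. To a term of the renormalization group equations we associate a change of helicity:

$$
\beta_i\supset\Big(\prod_\alpha g_\alpha^{\nu_\alpha}\Big)c_{j_1}\cdots c_{j_n},\qquad
\Delta h_\alpha=h_\alpha(\mathcal O_i)-\sum_kh_\alpha(\mathcal O_{j_k}). \tag{9}
$$

Our main result is the following. *There is a mass-independent scheme, preserving the Hermiticity of the Lagrangian, in which every term at every loop order satisfies*

$$
|\Delta h_\alpha|\le\nu_\alpha\qquad\text{for all }\alpha . \tag{10}
$$

We call it the helicity scheme, and we call the monomials that violate Eq. (10) forbidden.

The proof uses the chiral action of Chalmers and Siegel [15]. Take one gauge factor. Up to the total derivative $\frac14(F_-^2-F_+^2)$, Eq. (8) is the case $r=1$ of

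$$
\mathcal L_r=-V_-F_-+\frac r2V_-^2+\frac1{2r}(V_+-F_+)^2+\mathcal L_{\rm m}+E . \tag{11}
$$

The field $V_+$ is eliminated by iterating $V_+=F_+-r\,\delta E/\delta V_+$, after which the action contains no negative power of $r$. Moreover, $\mathcal L_r$ is invariant under

$$
\begin{gathered}
(A,V_+)\to(A,V_+)/t,\qquad V_-\to tV_-,\\
g\to tg,\qquad r\to r/t^2,\qquad c_i\to t^{h(\mathcal O_i)}c_i .
\end{gathered}\tag{12}
$$

In the Supplemental material we show that this action can be renormalized at fixed $r$, with beta functions that are power series in $r$. By Eq. (12), a term proportional to $g^\nu r^\rho$ then has

$$
\Delta h=\nu-2\rho\le\nu . \tag{13}
$$

Exchanging the roles of $V_+$ and $V_-$ gives $-\Delta h\le\nu$, but in a different scheme, and neither scheme need be Hermitian. Since $\nu\ge0$, no monomial violates both inequalities. This allows us to merge the two schemes order by order, as is also shown in the Supplemental material.

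To express the rule in terms of the loop order, let $\ell_i$ be the number of fields in $\mathcal O_i$ and $h_i$ its total helicity, fermions included. The weights of Ref. [6] are $w_i=\ell_i-h_i$ and $\bar w_i=\ell_i+h_i$. Counting powers of $\hbar$ in Eq. (9) gives

$$
\sum_\alpha\nu_\alpha+\sum_k(\ell_{j_k}-2)=\ell_i-2+2L . \tag{14}
$$

A common rephasing of all Weyl fermions, with the $c_i$ treated as spurions, shows that fermion helicity is conserved. Hence $|h_i-\sum_kh_{j_k}|\le\sum_\alpha\nu_\alpha$, and Eq. (14) implies

$$
w_i-2\;\ge\;\sum_k(w_{j_k}-2)-2L , \tag{15}
$$

together with the same bound for $\bar w$.

Yukawa and quartic interactions have $w,\bar w\ge2$ and may be dropped from the sum. For a single insertion we obtain

$$
\gamma^{(L)}_{i\leftarrow j}=0\quad\text{if}\quad w_i<w_j-2L\quad\text{or}\quad\bar w_i<\bar w_j-2L . \tag{16}
$$

For $L=2$ these are the conditional zeros of Ref. [9], now established without the factorization assumption. At the first order allowed by length, Eq. (16) agrees with Refs. [6,9,10] for general Yukawa couplings. Their rules are two units stronger at that order when non-holomorphic Yukawa couplings are absent. To our knowledge, the cases $L\ge3$ beyond that order are new, as are the all-order statements for multiple insertions and masses.

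Masses are included by applying Eq. (10) to the operators $(\chi/v)^N\mathcal O_i$, since the proof needs no propagator for $\chi$. The $\chi$ legs cancel in Eq. (15), so a mass counts as an insertion with the weight of its own operator. For $N>0$, the coefficients of $(\chi/v)^NV_\pm^2$ must be kept as Wilson coefficients. Absorbing them into $g$ is a further tree-level redefinition, which need not respect Eq. (10).

The rule also has content in other schemes, such as $\overline{\rm MS}$. Let $\hat c=c+u(c)$ be the finite renormalization to the helicity scheme, so that $\hat\beta(\hat c)=\beta+\beta\cdot\partial u$, with the derivative taken over all couplings. Both $u$ and $\beta$ start at one loop. Therefore forbidden one-loop terms vanish in every scheme, and *forbidden $L$-loop terms are fixed by quantities with at most $L-1$ loops*. For them, no $L$-loop cut in Eq. (5) is needed. For example,

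$$
\beta^{(2)}\big|_{\rm forb}=\left[u^{(1)}\!\cdot\partial\beta^{(1)}-\beta^{(1)}\!\cdot\partial u^{(1)}\right]_{\rm forb}, \tag{17}
$$

whose linear part has the form found in Ref. [9].

**Phenomenological applications** We first test Eq. (5) on a simple model. Take a scalar $\varphi$ with interaction $-\lambda\varphi^4/4!$, two otherwise free scalars $\xi$ and $\eta$, and

$$
\mathcal O_j=\frac{\xi^3\varphi^2}{12},\qquad\mathcal O_k=\frac{\eta^3\varphi^2}{12},\qquad\mathcal O_i=\frac{\xi^3\eta^3}{36}.
$$

On the state $\langle\xi\xi\xi\eta\eta\eta|$, only chains of $\varphi$ bubbles contribute through two loops:

$$
\partial_kF_j=b-\lambda b^2,\qquad b=\frac1{32\pi^2}\Big(2-\ln\frac{-s}{\mu^2}\Big), \tag{18}
$$

where $s$ is the invariant mass squared of the three $\eta$. The two-loop cut is $-\lambda\,{\rm Re}\,b/8\pi$, and $\gamma^{(1)}_{j\leftarrow j}=\gamma^{(1)}_{k\leftarrow k}=\lambda/16\pi^2$. Equation (5) becomes

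$$
\gamma^{(2)}_{i\leftarrow j,k}+\left(\gamma^{(1)}_{j\leftarrow j}+\gamma^{(1)}_{k\leftarrow k}\right)b=\frac{\lambda}{8\pi^2}\,b, \tag{19}
$$

so that $\gamma^{(2)}_{i\leftarrow j,k}=0$. The formula of Ref. [5] omits $\gamma_{k\leftarrow k}$ and returns $\lambda\,{\rm Re}\,b/16\pi^2$. This depends on $s$ and cannot be an anomalous dimension.

Next, consider an axion-like particle $\phi$ with couplings $\mathcal C_g\,\phi\,GG+\tilde{\mathcal C}_g\,\phi\,G\tilde G$. The coefficients of $\phi V_\pm^2$ are $c_\pm=\mathcal C_g\pm i\tilde{\mathcal C}_g$, and Eq. (10) allows $c_-$ to renormalize $c_+$ only from order $g_s^4$.

Known results for pure Yang-Mills theory provide a check. Let $a=g_s^2/16\pi^2$, $b_0=11C_A/3$ and $b_1=34C_A^2/3$. In $\overline{\rm MS}$, the scale independence of $(\beta_g/g_s)GG$ and $g_s^2G\tilde G$ [16] gives $\beta_+\supset-b_1a^2c_-$.

The forbidden one-loop form factor has no diagrams in Eq. (11). In $\overline{\rm MS}$ it is nonzero but local, as our proof requires [17]. It is removed by $\hat c_\pm=c_\pm-2C_Aa\,c_\mp$, which leads to

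$$
\hat\beta_+\supset(4C_Ab_0-b_1)\,a^2\hat c_-=\tfrac{10}3\,C_A^2a^2\,\hat c_- . \tag{20}
$$

The bound is therefore attained at two loops, in line with the known two-loop running of this operator in the self-dual theory [18].

More generally, an operator made of $\ell$ fields $V_-$ can renormalize one made of $\ell$ fields $V_+$ only from $\ell$ loops on. At dimension eight, Eq. (16) shows that no operator with $w=8$ renormalizes the class $V_+^4$ through three loops.

We now turn to the double insertions computed at one loop in Ref. [5]. Let $C_G$ and $C_{\rm W}$ multiply $f^{abc}G^aG^bG^c/3$ and the Weinberg operator $f^{abc}G^aG^b\tilde G^c/3$, so that $C_G+iC_{\rm W}$ multiplies the $V_+^3$ operator. The products $c_+^2$, $c_+c_-$ and $c_-^2$ have $\Delta h=-1$, $3$ and $7$. In the helicity scheme, and in the basis of Eq. (8),

$$
\mu\frac{d}{d\mu}(C_G+iC_{\rm W})\supset g_sf_1\,c_+^2+g_s^3f_2\,c_+c_-+g_s^7f_3\,c_-^2 , \tag{21}
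$$

where the $f_n$ are power series in the marginal couplings. Taking real and imaginary parts, we find

$$
\gamma_{{\rm W}\leftarrow g,\tilde g}=\tfrac12\left(\gamma_{G\leftarrow g,g}-\gamma_{G\leftarrow\tilde g,\tilde g}\right)+O(g_s^7). \tag{22}
$$

By Eq. (14), the correction starts at four loops. The CP-even mixing thus fixes the CP-odd one through three loops.

At one loop, the value $\gamma_{{\rm W}\leftarrow g,\tilde g}=-3g_s/\pi^2$ of Ref. [5] implies $\beta_G\supset3g_s(\tilde{\mathcal C}_g^2-\mathcal C_g^2)/2\pi^2$. The $\tilde{\mathcal C}_g^2$ term agrees with Ref. [19], up to the sign convention for $g_s$.

Our last example involves masses as well. Let $d_\pm$ be the coefficients of the chromodipole operators containing $V_\pm$, for a quark of real mass $m_f$. Let $\delta_+$ multiply $(\chi/v)^2V_+^2$, so that its real and imaginary parts correct the gluon kinetic term and the theta term. The same counting gives

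$$
\mu\frac{d\delta_+}{d\mu}\supset m_f^2\left(k_1\,d_+^2+g_s^2k_2\,d_+d_-+g_s^4k_3\,d_-^2\right), \tag{23}
$$

with power series $k_n$. The three terms can start at one, two and three loops. The one-loop result of Refs. [5,20] is the leading part of $k_1$, and the analogue of Eq. (22) for the theta term holds through two loops.

**Conclusions** We have extended the on-shell formula for operator mixing to all loop orders, with any number of insertions and the complete dependence on masses. We have also proved that its solution obeys Eq. (10) in a suitable scheme. In any other scheme, the forbidden entries follow from lower orders. This reduces the independent information in a multi-loop calculation and provides checks on it.

We have not determined whether Eq. (16) is saturated for $L\ge3$. Kinetic mixing among several $U(1)$ factors and gravitational interactions are also left open.

## Supplemental material

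**Input from renormalization theory** We use two standard results on gauge EFTs, which follow from the quantum action principle and local BRST cohomology [21]. They concern any local gauge-invariant action with well-defined propagators and no gauge anomaly. The first-order form of Yang-Mills theory is treated in Ref. [22].

- **(R1)** Suppose that the couplings span all gauge-invariant deformations of the action, up to total derivatives and field redefinitions. Then the theory can be renormalized to all orders, preserving the Slavnov-Taylor identities. Counterterms and beta functions are power series in the couplings.
- **(R2)** Any two such renormalizations, with auxiliary fields kept or eliminated, are related by a field redefinition and a reparametrization of the couplings. The latter is the identity at tree level and is a power series in the couplings.

In an on-shell basis the reparametrization is unique up to flavor rotations. In a massless theory these depend only on marginal couplings. They have $\Delta h_\alpha=0$ and play no role below.

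**Renormalization of the chiral action** We check that (R1) and (R2) apply to Eq. (11), with $V_+$ eliminated and $r$ counted as a coupling.

*Propagators.* We impose Landau gauge with a Lagrange multiplier. The quadratic action pairs $A$ with $V_-$ and the multiplier through the linearized map $P:A\mapsto(-F_-,\partial\cdot A)$. This is a $4\times4$ matrix with determinant proportional to $(p^2)^2$. If $\Pi$ projects on $V_-$, the kinetic matrix has the inverse

$$
\begin{pmatrix}0&P^T\\P&r\Pi\end{pmatrix}^{-1}=
\begin{pmatrix}-rP^{-1}\Pi\,(P^T)^{-1}&P^{-1}\\(P^T)^{-1}&0\end{pmatrix}. \tag{24}
$$

The propagators exist at $r=0$ and are exactly linear in $r$. Expanding in $r$ and then setting $r=1$ involves no approximation.

*Completeness.* When all couplings vanish, $r$ included, the gauge field equations are $F_-=0$ and $\partial^\mu V_{-\mu\nu}=0$. The Bianchi identity then gives $\partial^\mu F_{+\mu\nu}=0$. The pair $(F_+,V_-)$ thus obeys the same free equations as $(F_+,F_-)$ in the ordinary theory.

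By the definition of an on-shell basis, an invariant operator with three or more fields is a combination of the $\mathcal O_i(F_+,V_-)$, up to free field equations and total derivatives. Among operators with two fields and dimension at least four, only $V_-^2$ survives, because $F_+^2-F_-^2$ is a total derivative.

Restoring the full field equations and the commutators of covariant derivatives leaves a remainder with at least one more power of $g$, $r$ or $c$. We repeat the reduction on this remainder. Every invariant counterterm is thereby absorbed into the couplings and fields, with coefficients that are power series. No step divides by $r$.

*Anomalies.* Candidate gauge anomalies are classified by the gauge group and the on-shell invariants [21], which are the same at $r=0$ and $r=1$. The power of $r$ in each term of their coefficients is fixed by Eq. (12). They vanish at $r=1$ by hypothesis, and hence for all $r$.

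*Weights.* Equation (12) is a constant linear rescaling under which every graph is homogeneous. Counterterms and reparametrizations can therefore be chosen to respect it.

*Fixing $r$.* The function $\beta_r$ scales as $t^{-2}$ and depends only on marginal couplings. Among these, only $r$ has negative weight, so $\beta_r/r$ is a power series. A rescaling with $d\ln t/d\ln\mu=\beta_r/2r$ keeps $r$ fixed. It adds $h(\mathcal O_i)\,c_i\,\beta_r/2r$ to $\beta_i$ and $g\beta_r/2r$ to $\beta_g$, which are again power series. The same argument keeps $r$ fixed in a reparametrization.

This proves Eq. (13), both for beta functions and for changes of scheme within the family (11). With several gauge factors, each has its own $r_\alpha$, its own rescaling, and its own choice $\sigma_\alpha=\pm$ of the auxiliary field to be eliminated.

**Construction of the helicity scheme** We call a monomial $\sigma$-regular if $\sigma_\alpha\Delta h_\alpha\le\nu_\alpha$ for all $\alpha$. Relative corrections to the gauge couplings contain only marginal couplings, and are always regular.

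Both $\Delta h_\alpha$ and $\nu_\alpha$ add when reparametrizations are composed. The $\sigma$-regular reparametrizations therefore form a group, which preserves the $\sigma$-regularity of beta functions.

A $\sigma$-scheme is a renormalization of the chiral action with signs $\sigma$, taken at $r_\alpha=1$ and followed by any element of this group. It has two properties:

- **(a)** Its beta functions are $\sigma$-regular, by Eq. (13).
- **(b)** If $\sigma_\alpha=\sigma'_\alpha$ for some $\alpha$, the map between a $\sigma$-scheme and a $\sigma'$-scheme obeys $\sigma_\alpha\Delta h_\alpha\le\nu_\alpha$.

To prove (b), leave $r_\alpha$ free and set the other parameters $r$ to one. The two schemes then renormalize the same action, up to auxiliary fields and total derivatives. By (R2) the map is a power series in $r_\alpha$, and Eq. (12) gives the inequality.

We start from a Hermitian reference scheme that respects the fermion rephasing, such as $\overline{\rm MS}$ with the usual symmetry-restoring counterterms. We proceed by induction, in the manner of a Birkhoff factorization. Suppose that the current couplings $c$ are such that, for every $\sigma$, some $\sigma$-scheme has couplings

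$$
c^\sigma=c+\hbar^Lz^\sigma(c)+O(\hbar^{L+1}). \tag{25}
$$

For $L=1$ this is (R2).

Let $m$ be a forbidden monomial, and let $J$ be the set of factors for which $|\Delta h_\alpha|>\nu_\alpha$. For $\alpha\in J$, let $s_\alpha$ be the sign of $\Delta h_\alpha$. Because $\nu_\alpha\ge0$, the monomial fails to be $\sigma$-regular exactly when $\sigma_\alpha=s_\alpha$ for some $\alpha\in J$.

Choose $\sigma^*$ with $\sigma^*_\alpha=s_\alpha$ for all $\alpha\in J$. If $m$ is not $\sigma$-regular, then $\sigma$ and $\sigma^*$ share a sign whose inequality $m$ violates. By (b), $m$ is absent from $z^\sigma-z^{\sigma^*}$. Hence $m$ has the same coefficient $u_m$ in every $z^\sigma$ for which it is not regular.

We now redefine

$$
c\to c+\hbar^Lu^{(L)},\qquad u^{(L)}=\sum_{m\ {\rm forbidden}}u_m\,m . \tag{26}
$$

The sum is finite at each operator dimension. For every $\sigma$, the remainder $z^\sigma-u^{(L)}$ is $\sigma$-regular and can be absorbed into the $\sigma$-scheme. This establishes Eq. (25) with $L+1$ in place of $L$.

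The limiting scheme is a $\sigma$-scheme for all $\sigma$ at once. By (a), its beta functions satisfy Eq. (10).

Finally, (b) with $\sigma'=\sigma$ shows that $u_m$ does not depend on which $\sigma$-schemes are used. It is determined by the reference scheme alone. Complex conjugation maps $\sigma$-schemes to $(-\sigma)$-schemes, and the fermion rephasing maps $\sigma$-schemes to $\sigma$-schemes. The helicity scheme therefore inherits both symmetries from the reference scheme, which completes the proof.

## References

[1] J. Aebischer, L. C. Bresciani and N. Selimović, arXiv:2502.14030 and arXiv:2512.16890.

[2] L. Born, J. Fuentes-Martín and A. E. Thomsen, arXiv:2601.19974; L. Naterop and P. Stoffer, JHEP **06** (2025), 007 and JHEP **02** (2026), 016.

[3] S. Caron-Huot and M. Wilhelm, JHEP **12** (2016), 010.

[4] Z. Bern, J. Parra-Martinez and E. Sawyer, JHEP **10** (2020), 211.

[5] L. C. Bresciani, G. Levati, P. Mastrolia and P. Paradisi, arXiv:2312.05206.

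[6] C. Cheung and C. H. Shen, Phys. Rev. Lett. **115** (2015), 071601.

[7] Z. Bern, J. Parra-Martinez and E. Sawyer, Phys. Rev. Lett. **124** (2020), 051601.

[8] W. Cao, F. Herzog, T. Melia and J. Roosmale Nepveu, JHEP **08** (2023), 080.

[9] L. C. Bresciani and N. Selimović, arXiv:2609.20914.

[10] N. Craig, B. Henning and M. Stadlbauer, arXiv:2610.36052.

[11] T. Becher and M. Neubert, Phys. Rev. Lett. **102** (2009), 162001; E. Gardi and L. Magnea, JHEP **03** (2009), 079.

[12] L. C. Bresciani and N. Selimović, arXiv:2612.06399.

[13] S. P. Martin and M. T. Vaughn, Phys. Rev. D **50** (1994), 2282; I. Schienbein, F. Staub, T. Steudtner and K. Svirina, Nucl. Phys. B **939** (2019), 1.

[14] E. A. Ivanov and B. M. Zupnik, arXiv:hep-th/0303192; J. Novotný, arXiv:1806.02167.

[15] G. Chalmers and W. Siegel, Phys. Rev. D **54** (1996), 7628.

[16] B. Grinstein and L. Randall, Phys. Lett. B **217** (1989), 335; S. A. Larin, Phys. Lett. B **303** (1993), 113.

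[17] C. F. Berger, V. Del Duca and L. J. Dixon, Phys. Rev. D **74** (2006), 094021; T. Ahmed, T. Gehrmann, P. Mathews, N. Rana and V. Ravindran, JHEP **11** (2015), 169.

[18] R. Bittleston and K. Costello, arXiv:2510.26764, and references therein.

[19] A. M. Galda, M. Neubert and S. Renner, JHEP **06** (2021), 135.

[20] E. E. Jenkins, A. V. Manohar and P. Stoffer, JHEP **01** (2018), 084.

[21] O. Piguet and S. P. Sorella, *Algebraic Renormalization* (Springer, 1995); J. Gomis and S. Weinberg, Nucl. Phys. B **469** (1996), 473; G. Barnich, F. Brandt and M. Henneaux, Phys. Rept. **338** (2000), 439.

[22] K. Costello, *Renormalization and Effective Field Theory* (AMS, 2011), Ch. 6; see also A. Losev, I. Polyubin and A. Rosly, arXiv:1711.10026.
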